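\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{thmx}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of the Garden of Eden theorem]{A short proof of the Garden of Eden theorem for expansive actions with specification and a Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{expansive actions, Garden of Eden theorem, specification, topological Markov property, amenable groups, ends of groups}
\subjclass[2020]{37B05, 37B65, 37C25, 37C85, 43A07}

\begin{abstract}
M.~Doucha proved the Garden of Eden theorem for expansive actions of amenable groups with the weak specification and strong topological Markov properties. We give a short, self-contained proof that needs no entropy theory, no tilings and no uniform version of the Markov property. It rests on the fact that, in an expansive system, the errors made by successive modifications at distant places do not add up. The Moore and Myhill properties follow from the same counting inequality, and the plain topological Markov property suffices in place of the strong one.

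We also give a short proof of Doucha's second theorem, on weakly periodic points for groups with at least two ends.
\end{abstract}

\maketitle

\section*{Introduction}
A cellular automaton over a group $G$ is a continuous equivariant self-map of the shift $A^G$, where $A$ is a finite set. The Garden of Eden theorem says that, for amenable $G$, such a map is surjective exactly when it is pre-injective. For $G=\Int^d$ the forward implication is due to Moore \cite{Moore} and the backward one to Myhill \cite{Myhill}, and the two implications are now called the Moore and the Myhill property. Amenable groups were treated in \cite{CMS}, and strongly irreducible subshifts of finite type in \cite{Fio03} (see also \cite{Gromov}). Outside symbolic dynamics the theorem holds, for instance, for expansive algebraic actions with weak specification \cite{Li} and for irreducible Smale spaces \cite{CC}.

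Li \cite{Li} showed that expansiveness and weak specification together imply the Myhill property. They do not imply the Moore property, as the even shift shows \cite{Fio00}. Doucha \cite{Doucha} obtained the Moore property by assuming in addition the strong topological Markov property of Barbieri, Garc\'ia-Ramos and Li \cite{BGL}. The main purpose of this note is to give a simpler proof of that theorem. The definitions are collected in Section~\ref{sec:prelim}.

\begin{thmx}\label{thm:A}
Consider an expansive action of an amenable group on a compact metrizable space. If it has the weak specification property and the topological Markov property (for example, the strong one), then its surjective endomorphisms are precisely the pre-injective ones.
\end{thmx}

To our knowledge, the proof in \cite{Doucha} is the only earlier proof of the Moore property for general expansive actions of this kind. It starts from homoclinic points $x\neq y$ with the same image and from a tiling of the group. Approximate copies of $x$ are replaced by copies of $y$ on all tiles at once, by means of a uniform version of the Markov property. A case analysis with memory sets shows that the image is unchanged. Then the entropy of the resulting non-invariant set is estimated tile by tile and compared with the entropy of its image.

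We keep Moore's idea of replacing $x$ by $y$, but we make the replacement at a single place. There, one triangle inequality shows that the image is unchanged (Claim~\ref{claim:replace}). The obstacle to repeating such a step is that, unlike in a subshift, each step disturbs the whole orbit slightly. A short induction shows that these disturbances do not accumulate (Lemma~\ref{lem:errors}). We can therefore record any subset of a sparse set $T\subseteq G$ in a point, one element at a time, while nearly preserving the image of the point away from that subset. For a surjective endomorphism this produces more separated points than the F\o lner condition allows (Claim~\ref{claim:count}). The same claim gives the Myhill property.

Two ingredients have close precedents. The summation over the subsets of $T$ is taken from Li's proof that proper subsystems have smaller entropy \cite[Proposition~3.1]{Li}, and our treatment of the Myhill property is a condensed form of his. Lemma~\ref{lem:errors} isolates the phenomenon behind the fact that Markov properties of expansive actions are automatically uniform \cite[Section~3]{BGL}. In the form given here it assumes only expansiveness, so it serves for the Markov property and for specification simultaneously.\bigskip

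The second theorem of \cite{Doucha} extends a result of Cohen \cite{Cohen} on subshifts of finite type. It concerns \emph{weakly periodic} points, that is, points with infinite stabilizer.

\begin{thmx}\label{thm:B}
Consider an expansive action of a finitely generated group with at least two ends on a non-empty compact metrizable space. If it has the cover strong topological Markov property, then there is a weakly periodic point. If it also has the weak specification property, then the weakly periodic points are dense.
\end{thmx}

We prove it in Section~\ref{sec:periodic}, which is independent of the proof of Theorem~\ref{thm:A}. The periodic gluing is that of \cite{Cohen,Doucha}. The geometric input is reduced to a height function on the group, which we construct directly, and one gluing gives both assertions.

\section{Preliminaries}\label{sec:prelim}
In the whole note a discrete group $G$ acts by homeomorphisms on a non-empty compact metric space $(X,d)$. A \emph{window} is a finite symmetric subset of $G$ containing $1_G$. For $A\subseteq G$ we put
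\[d_A(x,y):=\sup_{g\in A}d(gx,gy),\qquad d_\emptyset:=0,\]
so that $d_A(tx,ty)=d_{At}(x,y)$. The action is always assumed to be \emph{expansive}: we fix $\delta>0$ such that $d_G(x,y)\leq\delta$ implies $x=y$. Amenability is used in the form of the F\o lner condition: for every finite $K\subseteq G$ there are non-empty finite sets $F\subseteq G$ with $|KF\setminus F|/|F|$ arbitrarily small.

\begin{definition}
Points $x,y\in X$ are \emph{homoclinic} if for every $\eps>0$ we have $d(gx,gy)<\eps$ for all but finitely many $g$. An \emph{endomorphism} is a continuous equivariant map $X\to X$. It is \emph{pre-injective} if it never identifies two distinct homoclinic points. We call $y$ a \emph{modification of $x$ on $A$} if $d_{G\setminus A}(x,y)\leq\delta$.
\end{definition}

The first lemma is standard (see e.g.\ \cite[Lemma~3.13]{BGL}).

\begin{lemma}\label{lem:uniform}
For every $\eps>0$ there is a window $C$ such that $d_{Cg}(x,y)\leq\delta$ implies $d(gx,gy)<\eps$, for all $x,y\in X$ and $g\in G$. In particular, if $y$ is a modification of $x$ on $A$, then $d(gx,gy)<\eps$ for all $g\notin CA$.
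\end{lemma}
\begin{proof}
It suffices to treat $g=1_G$. The open sets $\{(x,y): d(cx,cy)>\delta\}$, $c\in G$, cover the compact set $\{(x,y): d(x,y)\geq\eps\}$. Take a window $C$ containing the indices of a finite subcover.
\end{proof}

Thus a modification of $x$ on a finite set is homoclinic to $x$. The point of the next lemma is that $D$ does not depend on $n$.

\begin{lemma}\label{lem:errors}
For every $\eps>0$ there is a window $D$ with the following property. If $z_i$ is a modification of $z_{i-1}$ on $A_i$ for $1\leq i\leq n$, and the sets $DA_i$ are pairwise disjoint, then $d(gz_0,gz_n)<\eps$ for all $g\notin\bigcup_i DA_i$.
\end{lemma}
\begin{proof}
We may assume $3\eps\leq\delta$. Take $C$ from Lemma~\ref{lem:uniform} and put $D:=C^2$. We use induction on $n$, the case $n=0$ being trivial. By Lemma~\ref{lem:uniform} it is enough to show that $z_n$ is a modification of $z_0$ on $\bigcup_i CA_i$. Let $h$ lie outside this union. By disjointness there is $j$ such that $h\notin DA_i$ for all $i\neq j$. Then
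\[d(hz_0,hz_n)\leq d(hz_0,hz_{j-1})+d(hz_{j-1},hz_j)+d(hz_j,hz_n)<3\eps\leq\delta,\]
by the induction hypothesis for the two outer terms and by Lemma~\ref{lem:uniform} for the middle one.
\end{proof}

For finite $F\subseteq G$, call a subset of $X$ \emph{$F$-separated} if $d_F(x,y)>\delta$ for any two distinct points of it. For non-empty $Y\subseteq X$ let $\sep(Y,F)$ be the largest size of an $F$-separated subset of $Y$. Fix a partition of $X$ into finitely many, say $q$, pieces of diameter at most $\delta$. For finite sets $F\subseteq F'$ we have
\begin{equation}\label{eq:sep}
\sep(Y,F')\leq q^{|F'\setminus F|}\,\sep(Y,F).
\end{equation}
Indeed, if the points $x$ of an $F'$-separated set are sorted according to the pieces containing $gx$ for $g\in F'\setminus F$, then each class is $F$-separated. The case $F=\emptyset$ shows that all these numbers are finite.

\begin{definition}\label{def:properties}
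The action has
\begin{itemize}
\item the \emph{weak specification property} if for each $\eps>0$ there is a window $S$ such that, whenever $A_1,A_2\subseteq G$ satisfy $SA_1\cap A_2=\emptyset$ and $x_1,x_2\in X$, some $z\in X$ satisfies $d_{A_i}(z,x_i)\leq\eps$ for $i=1,2$;
\item the \emph{topological Markov property} if for each $\eps>0$ there is $\gamma>0$ such that to every finite $A\subseteq G$ corresponds a finite $B\supseteq A$ for which the following holds: whenever $d_{B\setminus A}(x,y)<\gamma$, some $z\in X$ satisfies $d_A(z,x)\leq\eps$ and $d_{G\setminus A}(z,y)\leq\eps$.
\end{itemize}
\end{definition}

\begin{remark}
The \emph{strong} topological Markov property requires in addition that one can take $B=SA$ with a window $S$ depending only on $\eps$. Both Markov properties come from \cite{BGL}. Weak specification was defined in \cite{CL} with finitely many sets $A_i$. We use the formally weaker version with two sets, as in \cite{Doucha}.
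\end{remark}

\section{The Garden of Eden theorem}\label{sec:GOE}
Here is Theorem~\ref{thm:A} with the two implications stated separately.

\begin{theorem}\label{thm:GOE}
Let $G$ be amenable, let the expansive action of $G$ on $X$ have the weak specification property, and let $\tau$ be an endomorphism.
\begin{enumerate}
\item If the action has the topological Markov property and $\tau$ is surjective, then $\tau$ is pre-injective.
\item If $\tau$ is pre-injective, then $\tau$ is surjective.
\end{enumerate}
\end{theorem}

The proof consists of two claims. The first is the only place where the Markov property is used.

\begin{claim}\label{claim:replace}
Suppose that the action has the topological Markov property and that $\tau$ is not pre-injective. Then there are a non-empty open set $U\subseteq X$ and a finite set $E\subseteq G$ such that every $u\in X$ has a modification $u'\notin U$ on $E$ with $\tau(u')=\tau(u)$.
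\end{claim}
\begin{proof}
Take homoclinic points $x\neq y$ with $\tau(x)=\tau(y)$. After translating both, we may assume $d(x,y)>\delta$. Choose $0<\eps\leq\delta/2$ such that $d(u,v)\leq\eps$ implies $d(\tau(u),\tau(v))\leq\delta/2$, and let $\gamma$ be given for $\eps$ by the Markov property. Choose a finite set $E\ni 1_G$ with $d_{G\setminus E}(x,y)<\gamma$, and let $B\supseteq E$ be the finite set corresponding to $E$. The set
\[U:=\{u: d(u,x)<\delta/2,\ \ d_{B\setminus E}(u,y)<\gamma,\ \ d_E(\tau(u),\tau(y))<\delta/2\}\]
is open and contains $x$. For $u\notin U$ take $u'=u$. For $u\in U$ the Markov property gives $u'$ with $d_E(u',y)\leq\eps$ and $d_{G\setminus E}(u',u)\leq\eps$. Then $d_{G\setminus E}(\tau(u'),\tau(u))\leq\delta/2$ and
\[d_E(\tau(u'),\tau(u))\leq d_E(\tau(u'),\tau(y))+d_E(\tau(y),\tau(u))\leq\delta,\]
so $\tau(u')=\tau(u)$ by expansiveness. Finally, $d(u',x)>\delta-\eps\geq\delta/2$, so $u'\notin U$.
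\end{proof}

For the Moore property the second claim is needed only with $Z=X$, $\sigma=\tau$ and $M=\{1_G\}$. The extra generality gives the Myhill property.

\begin{claim}\label{claim:count}
Suppose that $G$ is amenable and that the action has the weak specification property. Let $\sigma$ be an endomorphism, $Z\subseteq X$ a non-empty invariant set, $U\subseteq X$ a non-empty open set and $E\subseteq G$ a finite set. Assume that every $u\in Z$ has a modification $u'\in Z\setminus U$ on $E$ with $\sigma(u')=\sigma(u)$. Then for every window $M$ there is a finite $F\subseteq G$ with
\[\sep(\sigma[Z],MF)<\sep(X,F).\]
\end{claim}
\begin{proof}
Put $Y:=\sigma[Z]$ and fix $x\in U$. Choose $0<\eps\leq\delta$ such that $U$ contains the open ball of radius $4\eps$ about $x$, and such that $d(u,v)\leq3\eps$ implies $d(\sigma(u),\sigma(v))\leq\delta$. Let $S$ be given for $\eps$ by weak specification, and enlarge $E$ so that $S\subseteq E$. Taking $A_1=\{1_G\}$ and $A_2=G\setminus E$, we see that every $u\in X$ has a modification $u''$ on $E$ with $d(u'',x)\leq\eps$.

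Take $C$ and $D$ for $\eps$ from Lemmas~\ref{lem:uniform} and~\ref{lem:errors}, and let $K\supseteq C\cup DE$ be a window. By amenability there is a finite set $F$ with
\begin{equation}\label{eq:Folner}
q^{|KMF\setminus F|}<\big(1+q^{-|K|}\big)^{|F|/|K|^2}.
\end{equation}
Let $T\subseteq F$ be maximal such that the sets $Kt$, $t\in T$, are pairwise disjoint. Then $F\subseteq K^2T$, so $|T|\geq|F|/|K|^2$.\medskip

\noindent\textbf{Step 1.} Recording a subset of $T$ in a point.

Let $y\in Y$ and $A\subseteq T$. Start from any $z\in Z$ with $\sigma(z)=y$. For each $t\in T\setminus A$ in turn, replace the current point $z$ by $t^{-1}(tz)'$. This leads to a point $w_{y,A}\in Z$ with $\sigma(w_{y,A})=y$. Then, for each $t\in A$ in turn, replace the current point $z$ by $t^{-1}(tz)''$. Call the result $z_{y,A}$.

The move at $t$ is a modification on $Et$, and the sets $DEt\subseteq Kt$ are disjoint, so Lemma~\ref{lem:errors} applies to any run of consecutive moves. Applied to the moves after the one at $t$, it shows that together they displace $tz$ by less than $\eps$. Hence
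\begin{equation}\label{eq:read}
d(tz_{y,A},x)<2\eps\ \text{ for }t\in A,\qquad d(tz_{y,A},x)>3\eps\ \text{ for }t\in T\setminus A.
\end{equation}
Applied to the moves at the elements of $A$, it gives
\begin{equation}\label{eq:keep}
d_{G\setminus KA}(z_{y,A},w_{y,A})\leq\eps.
\end{equation}

\noindent\textbf{Step 2.} Counting.

Suppose that $d_{KMF}(z_{y,A},z_{\bar y,\bar A})\leq\delta$. Then $d_{MF}(z_{y,A},z_{\bar y,\bar A})<\eps$ by Lemma~\ref{lem:uniform}, so $A=\bar A$ by \eqref{eq:read}. Now \eqref{eq:keep} gives $d_{MF\setminus KA}(w_{y,A},w_{\bar y,A})\leq3\eps$, and applying $\sigma$ we get $d_{MF\setminus KA}(y,\bar y)\leq\delta$.

So let $A$ run over the subsets of $T$ and, for each $A$, let $y$ run over a largest $(MF\setminus KA)$-separated subset of $Y$. The points $z_{y,A}$ are then distinct and form a $KMF$-separated set. Using \eqref{eq:sep} twice, we obtain
\begin{align*}
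q^{|KMF\setminus F|}\,\sep(X,F)&\geq\sep(X,KMF)\geq\sum_{A\subseteq T}\sep(Y,MF\setminus KA)\\
&\geq\sum_{A\subseteq T}q^{-|K||A|}\,\sep(Y,MF)\\
&=\big(1+q^{-|K|}\big)^{|T|}\,\sep(Y,MF).
\end{align*}
By \eqref{eq:Folner} this implies $\sep(Y,MF)<\sep(X,F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GOE}]
(1) Suppose that $\tau$ is not pre-injective. By Claim~\ref{claim:replace} we may apply Claim~\ref{claim:count} with $Z=X$, $\sigma=\tau$ and $M=\{1_G\}$. Thus $\sep(\tau[X],F)<\sep(X,F)$ for some $F$, and so $\tau[X]\neq X$.\medskip

(2) Let $\tau$ be pre-injective. Choose $0<\eps\leq\delta/2$ such that $d(u,v)\leq2\eps$ implies $d(\tau(u),\tau(v))\leq\delta$. Let $S$ be given for $\eps$ by weak specification, and fix $o\in X$. Given a finite $F\subseteq G$, choose for each $u\in X$ a point $\hat u$ with $d_F(\hat u,u)\leq\eps$ and $d_{G\setminus SF}(\hat u,o)\leq\eps$.

Suppose that $d_F(u,v)>\delta$. Then $\hat u\neq\hat v$, and $d_{G\setminus SF}(\hat u,\hat v)\leq2\eps\leq\delta$ shows that $\hat u$ and $\hat v$ are homoclinic. Hence $\tau(\hat u)\neq\tau(\hat v)$. Since $d_{G\setminus SF}(\tau(\hat u),\tau(\hat v))\leq\delta$, expansiveness forces $d_{SF}(\tau(\hat u),\tau(\hat v))>\delta$. Therefore
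\[\sep(X,F)\leq\sep(\tau[X],SF)\quad\text{for every finite }F\subseteq G.\]
If $\tau$ were not surjective, this would contradict Claim~\ref{claim:count} with $Z=\tau[X]$, $U=X\setminus Z$, $\sigma=\mathrm{id}$, $u'=u$ and $M=S$.
\end{proof}

\subsection{Other groups and spaces}
Every action of a countable group on a compact metrizable group by continuous automorphisms has the topological Markov property \cite[Section~4]{BGL}. As we did not need the strong version, Theorem~\ref{thm:A} applies to all such actions of amenable groups that are expansive and have weak specification. For abelian $X$ this recovers \cite[Theorem~1.3]{Li}, where the Moore property is derived from the uniqueness of the measure of maximal entropy.

The extensions to uncountable groups and to compact Hausdorff spaces indicated in \cite{Doucha} are also covered. We never used countability of $G$. On a compact Hausdorff space, expansiveness provides a continuous pseudometric $d$ and $\delta>0$ such that $d_G(x,y)\leq\delta$ implies $x=y$. Keep $d$ for all comparisons with $\delta$ and $\delta/2$. In the definitions and in the proofs, let $\eps$ and $\gamma$ be symmetric open entourages, and read ``within $k\eps$'' as membership in the $k$-fold composition of $\eps$. With this reading the arguments above are unchanged.

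\section{Weakly periodic points}\label{sec:periodic}
We turn to Theorem~\ref{thm:B}. Its hypothesis was introduced in \cite{Doucha}.

\begin{definition}
The action has the \emph{cover strong topological Markov property} if there is a window $S$ for which the following holds. Let $(F_n)$ be a countable partition of $G$, and let $x_n\in X$ satisfy $d_{SF_n\cap F_k}(x_n,x_k)\leq\delta/2$ whenever $n\neq k$. Then some $z\in X$ satisfies $d_{F_n}(z,x_n)\leq\delta/2$ for all $n$.
\end{definition}

Let $G$ and the action be as in Theorem~\ref{thm:B}. The window $S$ can be enlarged, so we assume that it generates $G$. We use the Cayley graph in which $h$ is adjacent to $sh$ for $s\in S$; right translations are automorphisms of this graph. Since $G$ has at least two ends, there is an infinite set $H\subseteq G$ with infinite complement such that only finitely many edges leave $H$. The next lemma is a form of the classical argument which translates $H$ into itself (compare \cite[Lemma~2.5]{Cohen}).

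\begin{lemma}\label{lem:height}
There are $g\in G$ and $\ell:G\to\Int$ such that
\begin{itemize}
\item $\ell(hg)=\ell(h)+1$ for all $h\in G$, so that $g$ has infinite order;
\item the values of $\ell$ at adjacent vertices differ by at most $1$;
\item for each $n$, only finitely many edges join $\ell^{-1}(n-1)$ to $\ell^{-1}(n)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $R$ be a ball about $1_G$ containing both endpoints of every edge leaving $H$. The sets $P:=H\cup R$ and $Q:=(G\setminus H)\cup R$ are connected, and a connected set that misses $R$ misses $P$ or $Q$. We first find $g$ such that $Pg$ misses $Q$.

As $H$ is infinite, there is $a\in H$ such that $Ra$ misses $R$. The connected set $Ra$ meets $P$, so it misses $Q$. Hence $Qa^{-1}$ misses $R$, and so it misses $P$ or $Q$. In the first case take $g=a$. By symmetry there is $b$ such that $Pb^{-1}$ misses $Q$ or $P$, and in the first case we take $g=b^{-1}$. If neither first case occurs, then $Pb^{-1}\subseteq Q$, and $Pb^{-1}a^{-1}\subseteq Qa^{-1}$ misses $Q$. We then take $g=b^{-1}a^{-1}$.

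Now $SHg\subseteq Pg\subseteq H$, and so $S^nHg^n\subseteq H$ for all $n\geq0$. Since $S$ generates $G$ and $\emptyset\neq H\neq G$, the decreasing sets $Hg^n$, $n\in\Int$, have union $G$ and empty intersection. Put $\ell(h):=\max\{n: h\in Hg^n\}$. The first property is clear, the second follows from $SHg^n\subseteq Hg^{n-1}$, and the third holds because only finitely many edges leave $Hg^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $w\in X$ and $\eps>0$, and take $C$ from Lemma~\ref{lem:uniform}. Take $g$ and $\ell$ from Lemma~\ref{lem:height}, and add a constant to $\ell$ so that $\ell\geq0$ on $C$. Let $B$ be a finite set containing $C$ and the endpoints of all edges between $\ell^{-1}(-1)$ and $\ell^{-1}(0)$. By compactness, two terms of the sequence $(g^iw)_{i\geq0}$ are within $\delta/2$ of each other for $d_B$. So there are $x\in X$ and $m\geq1$ with
\begin{equation}\label{eq:return}
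d_B(x,g^mx)\leq\delta/2.
\end{equation}

Given any such $x$ and $m$, put
\[F_n:=\{h: nm\leq\ell(h)<(n+1)m\},\qquad x_n:=g^{-nm}x\qquad(n\in\Int).\]
An edge between different sets of this partition joins $F_{n-1}$ to $F_n$ for some $n$, and each of its endpoints has the form $h=bg^{nm}$ with $b\in B$. For such $h$ we have $d(hx_n,hx_{n-1})=d(bx,bg^mx)\leq\delta/2$. The cover strong topological Markov property thus gives $z$ with $d_{F_n}(z,x_n)\leq\delta/2$ for all $n$. If $h\in F_n$, then $hg^m\in F_{n+1}$, so both $hz$ and $hg^mz$ lie within $\delta/2$ of $hx_n=hg^mx_{n+1}$. By expansiveness $g^mz=z$, and $z$ is weakly periodic.

Under weak specification we choose $x$ and $m$ differently. Let $S'$ be the specification window for $\delta/4$. Take $m\geq1$ so large that $\ell<m$ on $C$ and $S'B\cap Bg^m=\emptyset$. Then there is $x$ with
\[d_B(x,w)\leq\delta/4\quad\text{and}\quad d_B(g^mx,w)=d_{Bg^m}(x,g^{-m}w)\leq\delta/4,\]
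so \eqref{eq:return} holds. Since $C\subseteq F_0\cap B$, the resulting weakly periodic point $z$ satisfies $d_C(z,w)\leq\delta/2+\delta/4$. Hence $d(z,w)<\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} S.~Barbieri, F.~Garc\'ia-Ramos and H.~Li, \emph{Markovian properties of continuous group actions: algebraic actions, entropy and the homoclinic group}, Adv. Math. 397 (2022); arXiv:1911.00785.

\bibitem{CC} T.~Ceccherini-Silberstein and M.~Coornaert, \emph{A Garden of Eden theorem for Smale spaces}, arXiv:2505.14409.

\bibitem{CMS} T.~Ceccherini-Silberstein, A.~Mach\`\i\ and F.~Scarabotti, \emph{Amenable groups and cellular automata}, Ann. Inst. Fourier (Grenoble) 49 (1999), 673--685.

\bibitem{CL} N.-P.~Chung and H.~Li, \emph{Homoclinic groups, IE groups, and expansive algebraic actions}, Invent. Math. 199 (2015), 805--858.

\bibitem{Cohen} D.~B.~Cohen, \emph{The large scale geometry of strongly aperiodic subshifts of finite type}, Adv. Math. 308 (2017), 599--626.

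\bibitem{Doucha} M.~Doucha, \emph{Garden of Eden and weakly periodic points for certain expansive actions of groups}, Ergodic Theory Dynam. Systems 43 (2023); arXiv:2110.04178.

\bibitem{Fio00} F.~Fiorenzi, \emph{The Garden of Eden theorem for sofic shifts}, Pure Math. Appl. 11 (2000), 471--484.

\bibitem{Fio03} F.~Fiorenzi, \emph{Cellular automata and strongly irreducible shifts of finite type}, Theoret. Comput. Sci. 299 (2003), 477--493.

\bibitem{Gromov} M.~Gromov, \emph{Endomorphisms of symbolic algebraic varieties}, J. Eur. Math. Soc. 1 (1999), 109--197.

\bibitem{Li} H.~Li, \emph{Garden of Eden and specification}, Ergodic Theory Dynam. Systems 39 (2019), 3075--3088.

\bibitem{Moore} E.~F.~Moore, \emph{Machine models of self-reproduction}, Proc. Sympos. Appl. Math. 14, Amer. Math. Soc., 1962, 17--33.

\bibitem{Myhill} J.~Myhill, \emph{The converse of Moore's Garden-of-Eden theorem}, Proc. Amer. Math. Soc. 14 (1963), 685--686.

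\end{thebibliography}
\end{document}
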